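\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\dist}{\operatorname{dist}}

\title{The exponent of center nets is linear in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a finite set $P\subset\R^d$, an \emph{$(\eps,\alpha)$-center net} of $P$ is a set which contains an $\alpha$-centerpoint of $K\cap P$ for every convex set $K$ with $|K\cap P|\ge\eps|P|$. Center nets are a strengthening of weak $\eps$-nets due to Har-Peled and Jones, whose bound on their size is a power of $1/\eps$ with exponent at least quadratic in $d$. We show that for every fixed $\alpha<1/(2d+2)$ there are center nets of size $O(\eps^{-d}\log(1/\eps))$. The proof rests on a bound for the number of essentially different Euclidean norms in which a given set of vectors is far from being a direct sum.

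We also construct point sets whose center nets have size $\Omega(\eps^{-\lceil\alpha d(d+1)\rceil})$. For $\alpha=1/(2d+3)$ the optimal exponent therefore lies between $\lceil d/2\rceil$ and $d$.
\end{abstract}

\section{Introduction}

Let $A$ be a nonempty finite set, or multiset, of points in $\R^d$. A point $x$ is an \emph{$\alpha$-centerpoint} of $A$ if every closed halfspace containing $x$ contains at least $\alpha|A|$ points of $A$. By Rado's theorem \cite{Rado} such a point exists for $\alpha=1/(d+1)$, and this value cannot be increased. We ask how many points are needed to provide an approximate centerpoint for all large subsets of a point set at once.

\begin{definition}[\cite{HJ}]
Let $P\subset\R^d$ be finite. A set $X\subset\R^d$ is an \emph{$(\eps,\alpha)$-center net} of $P$ if, for every convex set $K$ with $|K\cap P|\ge\eps|P|$, some point of $X$ is an $\alpha$-centerpoint of $K\cap P$.
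\end{definition}

We write $f_d(\eps,\alpha)$ for the least number $s$ such that every finite $P\subset\R^d$ has an $(\eps,\alpha)$-center net with at most $s$ points. Throughout, $d$ and $\alpha>0$ are fixed, $0<\eps\le1/2$, and the constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $d$ and $\alpha$.

If we only require that $X$ meets $K$, we get the notion of a \emph{weak $\eps$-net}. Alon, B\'ar\'any, F\"uredi and Kleitman \cite{ABFK} showed that there are weak $\eps$-nets of size $O(\eps^{-(d+1)})$. The exponent was lowered to $d$, up to logarithmic factors, in \cite{CEGGSW}; see also \cite{MW}. Rubin \cite{RubinPlane,RubinHigh} lowered it to about $d-1/2$, and in the plane the bound $O(\eps^{-3/2})$ is now known \cite{Planar}. These constructions do not give center nets. The point which they place in $K$ may be surrounded by only a fraction $\eps^{\Omega(1)}$ of $K\cap P$.

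Center nets were introduced by Har-Peled and Jones \cite{HJ}, who showed that their size can be bounded independently of $|P|$. In their construction $\alpha$ is of order $1/(d\log(1/\eps))$, and the bound on the size is a power of $1/\eps$ whose exponent is at least quadratic in $d$. We know of no later improvement. There is a natural reason for a quadratic exponent. A vertex of the set of $\alpha$-centerpoints is typically cut out by $d$ hyperplanes, each spanned by $d$ points, so it takes $d^2$ points to describe it. The question is whether this is a real obstacle, or whether center nets, like weak $\eps$-nets, have an exponent which is at most linear in $d$.

\section*{Main results}

We answer this question for all $\alpha$ below half of Rado's constant.
\begin{itemize}
\item \textbf{Upper bound.} If $\alpha<1/(2d+2)$, then $f_d(\eps,\alpha)=O(\eps^{-d}\log(1/\eps))$ (Theorem~\ref{thm:upper}). Compared with \cite{HJ}, the exponent drops to $d$, and $\alpha$ no longer deteriorates as $\eps\to0$.
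\item \textbf{Lower bound.} If $\alpha\le1/(d+1)$, then $f_d(\eps,\alpha)=\Omega(\eps^{-\lceil\alpha d(d+1)\rceil})$ (Theorem~\ref{thm:lower}).
\end{itemize}
Thus for $\alpha=c/(d+1)$ with any fixed $0<c<1/2$, the optimal exponent is $\Theta(d)$. We do not determine its exact value. For $\alpha=1/(2d+3)$ the two exponents are $\lceil d/2\rceil$ and $d$.

\subsection{Small center nets}

The upper bound holds for all large subsets of $P$, whether or not they are cut out by convex sets.

\begin{theorem}\label{thm:upper}
Let $0<\alpha<1/(2d+2)$. For every finite $P\subset\R^d$ there is a set of $O(\eps^{-d}\log(1/\eps))$ points which contains an $\alpha$-centerpoint of every $A\subseteq P$ with $|A|\ge\eps|P|$.
\end{theorem}

We deduce Theorem~\ref{thm:upper} by applying the following result to a random sample of $O(1/\eps)$ points.

\begin{theorem}\label{thm:subsets}
Let $0<\alpha<1/(2d+2)$. For every multiset $R$ of $m$ points in $\R^d$ there is a set of $O(m^d)$ points which contains an $\alpha$-centerpoint of every nonempty submultiset of $R$.
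\end{theorem}

Both proofs are in Section~\ref{sec:nets}, and the idea is as follows. We regard the points as vectors in $\R^{d+1}$. By a theorem of Forster \cite{Forster}, each subset has a Euclidean norm in which its unit vectors are evenly spread. The average of these unit vectors is an approximate centerpoint, and it remains one after a perturbation of constant size. So it is enough to know the norm up to bounded distortion. In Section~\ref{sec:norms} we prove a counting theorem (Theorem~\ref{thm:cover}) from which it will follow that $O(m^d)$ norms serve all $2^m$ subsets.

Theorem~\ref{thm:cover} is an analogue over the reals of a theorem of Speyer \cite{Speyer}, which says that a tropical linear space of rank $q$ on $m$ elements has at most $\binom{m-2}{q-1}$ vertices. For $q=2$ it is close to the well-separated pair decomposition of Callahan and Kosaraju \cite{CK}. Cao, Qi and Wang \cite{CQW} also count changes of coordinates, in their proof of the sharp second selection lemma. They need coordinates which are good for most simplices of a dense family, whereas we cannot afford any exceptional subset. Our proof is an induction on the dimension, with a sampling step in the style of Clarkson and Shor \cite{CS}.

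\subsection{Necessity of a linear exponent}

\begin{theorem}\label{thm:lower}
Let $0<\alpha\le1/(d+1)$ and $k=\lceil\alpha d(d+1)\rceil$. Then $f_d(\eps,\alpha)=\Omega(\eps^{-k})$.
\end{theorem}

The proof is in Section~\ref{sec:lower}. We place geometric progressions of points on all edges of a simplex. Such progressions, on a cycle of edges, are used in \cite{CQW} to show that the exponent in the second selection lemma is sharp.

\section{Counting Euclidean norms}\label{sec:norms}

In this section $V$ is a real vector space of dimension $q$, and a \emph{norm} always means a Euclidean norm. Two norms $|\cdot|$ and $|\cdot|'$ are \emph{$\lambda$-close} if there is $t>0$ such that $|z|\le t|z|'\le\lambda|z|$ for all $z\in V$. This relation is symmetric, and the parameters multiply along a chain of norms.

\begin{lemma}\label{lem:grid}
For every norm and every $\lambda\ge1$ there is a list of at most $(7q\lambda^2)^{q^2}$ norms such that each norm which is $\lambda$-close to the given one is $2$-close to a member of the list.
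\end{lemma}

\begin{proof}
Fix an orthonormal basis for the given norm. After scaling, the Gram matrix of a $\lambda$-close norm has its eigenvalues in $[1,\lambda^2]$. Rounding its entries to the nearest multiples of $1/(2q)$ changes it by at most $1/4$ in operator norm, so the rounded matrix defines a $2$-close norm. Each rounded entry takes at most $4q\lambda^2+3$ values.
\end{proof}

\subsection{Connected families of vectors}

Fix a norm on $V$. For nonzero vectors $z,z'$ put
\[
\hat z=z/|z|,\qquad \rho(z,z')=\min\bigl(|\hat z-\hat z'|,\ |\hat z+\hat z'|\bigr).
\]
The function $\rho$ satisfies the triangle inequality. For $e\ne0$ we write $V/e$ for the quotient of $V$ by the line through $e$. With the quotient norm it is isometric to $e^\perp$. If the lines through $z$ and $e$ form the angle $\varphi\le\pi/2$, then the image of $\hat z$ in $V/e$ has length
\begin{equation}\label{eq:sine}
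\sin\varphi\ \ge\ \sqrt2\,\sin(\varphi/2)=\rho(z,e)/\sqrt2 .
\end{equation}

\begin{definition}
Let $A$ be a nonempty finite family of nonzero vectors in $V$. If $q\ge2$, let
\[
\con(A)=\min_{U,W}\ \max_{z\in A}\ \dist(\hat z,\,U\cup W),
\]
where $U,W$ range over nonzero subspaces with $\dim U+\dim W=q$. If $q=1$, let $\con(A)=1$. We say that $A$ is \emph{$\kappa$-connected} in the given norm if $\con(A)\ge\kappa$.
\end{definition}

The number $\con(A)$ does not decrease when vectors are added to $A$, and it changes by at most $t$ when each $\hat z$ moves by at most $t$. It is positive exactly when $A$ spans $V$ and the matroid of $A$ is connected. We use a theorem of Tutte \cite{Tutte}: \emph{if $e$ is an element of a connected matroid, then the deletion of $e$ or the contraction of $e$ is connected.} The next lemma is a uniform version of one of its consequences.

\begin{lemma}\label{lem:contract}
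For all $q\ge2$, $N$ and $\kappa>0$ there is $\delta>0$ with the following property. Let $a_1,\dots,a_n$, with $n\le N$, be a $\kappa$-connected sequence in $V$. Then there are indices $i_1<\dots<i_q<j$ such that:
\begin{enumerate}
\item[(a)] $\rho(a_{i_k},a_j)>2\delta$ for all $k$;
\item[(b)] any unit vectors $b_1,\dots,b_q$ with $\rho(b_k,a_{i_k})\le\delta$ for all $k$ satisfy $|\det(b_1,\dots,b_q)|\ge\delta$;
\item[(c)] whenever $\rho(e,a_j)\le\delta$, the nonzero images of $a_1,\dots,a_n$ in $V/e$ are $\delta$-connected in the quotient norm.
\end{enumerate}
Here the determinant is taken in an orthonormal basis.
\end{lemma}

\begin{proof}
We may assume that $V=\R^q$ with the standard norm and that the $a_i$ are unit vectors. First fix one sequence, and let $j$ be the least index with $\con(a_1,\dots,a_j)>0$. A connected matroid with at least two elements has no coloop. Hence $a_1,\dots,a_{j-1}$ span $V$, and we choose a basis $a_{i_1},\dots,a_{i_q}$ among them.

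By the choice of $j$, none of $a_1,\dots,a_{j-1}$ equals $\pm a_j$, and their matroid is not connected. By Tutte's theorem, their images in $V/a_j$ form a connected matroid. These images are nonzero and span $V/a_j$, so their value of $\con$ is positive.

The distances in (a) and the determinant in (b) are continuous functions of the vectors. So is the value of $\con$ for the images of $a_1,\dots,a_{j-1}$ in $V/e$ when $e$ is near $a_j$, because $e^\perp$ is mapped to $a_j^\perp$ by a rotation close to the identity. Therefore some $\delta>0$ works, with the same indices, for all sequences in a neighborhood of the given one. Every smaller $\delta$ works as well. The $\kappa$-connected sequences of at most $N$ unit vectors form a compact set, so finitely many neighborhoods suffice.
\end{proof}

\subsection{The number of norms in which a family is connected}

\begin{theorem}\label{thm:cover}
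For all $q\ge1$ and $\kappa>0$ there is a constant $C$ with the following property. For every family $R$ of $m\ge1$ nonzero vectors in $V$ there is a nonempty list of at most $Cm^{q-1}$ norms such that every norm in which $R$ is $\kappa$-connected is $2$-close to a member of the list.
\end{theorem}

The idea is to rebuild the norm on $V$ from the norm on a quotient $V/e$. A vector which is not close to the line through $e$ has about the same length in both. If fewer vectors are close to $e$ than to each vector of some basis, then a random sample of the right density avoids the former and still finds a basis.

\begin{proof}
We use induction on $q$. For $q=1$ all norms are $1$-close. Let $q\ge2$, let $N=\lfloor(1+4/\kappa)^q\rfloor$, and take $\delta$ from Lemma~\ref{lem:contract} with parameters $q,N,\kappa/2$. The positive constants $C_1,C_2,c_1,c_2$ below depend only on $q$ and $\kappa$. Vectors of $R$ are counted with multiplicity.

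Call a norm a \emph{target} if $R$ is $\kappa$-connected in it. We will define one random norm such that, for each target,
\begin{equation}\label{eq:hit}
\PP(\text{the random norm is $2$-close to the target})\ \ge\ c_1m^{-(q-1)}.
\end{equation}
This implies the theorem. Indeed, for two targets which are not $4$-close, the events in \eqref{eq:hit} are disjoint. So a maximal family of targets, no two of which are $4$-close, has at most $m^{q-1}/c_1$ members. We apply Lemma~\ref{lem:grid} with $\lambda=4$ to each of them.

\medskip\noindent\emph{The random norm.}
It is produced in five steps. If a step is not defined, the output is arbitrary.
\begin{enumerate}
\item Choose $e\in R$ uniformly, and let $\pi\colon V\to V/e$ be the projection.
\item Apply the induction hypothesis, with $\delta$ in place of $\kappa$, to the nonzero vectors $\pi z$, $z\in R$. Choose a norm $w$ on $V/e$ uniformly from the resulting list, which has at most $C_1m^{q-2}$ members.
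\item Choose an integer $\ell\ge0$ with probability $1/((\ell+1)(\ell+2))$. Form $R'$ by keeping each vector of $R$ independently with probability $2^{-\ell-1}$.
\item Let $B=\conv\{\pm z/w(\pi z): z\in R'\}$. By John's theorem \cite{John}, there is an ellipsoid $D$ centered at the origin with $D\subseteq B\subseteq\sqrt q\,D$.
\item Apply Lemma~\ref{lem:grid} to the norm with unit ball $D$ and to $\lambda=C_2(\ell+2)^2$. Output a uniformly chosen member of the list.
\end{enumerate}

\noindent\emph{Choice of the vector to contract.}
Fix a target $|\cdot|$. Lengths and the function $\rho$ now refer to it. Let $A\subseteq R$ be a maximal subfamily whose unit vectors are at pairwise distances greater than $\kappa/2$. Then $|A|\le N$ by comparing volumes, and $A$ is $(\kappa/2)$-connected. For $a\in A$ and $i\ge0$ put
\[
r_i=\delta\,\frac{i}{i+1},\qquad R_a(i)=\{z\in R:\rho(z,a)\le r_i\}.
\]
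Let $i(a)$ be the least $i$ with $|R_a(i+1)|\le2|R_a(i)|$, and let $s(a)=|R_a(i(a))|$. Since $a\in R_a(0)$, we have $s(a)\ge2^{i(a)}$.

List $A$ in order of nonincreasing $s(a)$ and apply Lemma~\ref{lem:contract}. Write $a=a_j$, $i=i(a)$ and $s=s(a)$, and put $S_k=R_{a_{i_k}}(i(a_{i_k}))$ for $1\le k\le q$. Then
\[
|R_a(i)|=s,\qquad |R_a(i+1)|\le2s,\qquad |S_k|\ge s\quad(1\le k\le q).
\]
All radii are less than $\delta$, so by (a) and (b) the sets $R_a(i+1),S_1,\dots,S_q$ are pairwise disjoint.

\medskip\noindent\emph{The favorable event.}
With probability $s/m$ we have $e\in R_a(i)$. In this case, by (c), the nonzero vectors $\pi z$ are $\delta$-connected in the quotient norm. So $w$ is $2$-close to the quotient norm with probability at least $1/(C_1m^{q-2})$.

Suppose next that $\ell=\lceil\log_2s\rceil$. Then $i\le\ell$, and the sampling probability lies between $1/(4s)$ and $1/(2s)$. Hence $R'$ misses $R_a(i+1)$ and meets every $S_k$ with probability at least
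\[
\Bigl(1-\frac1{2s}\Bigr)^{2s}\Bigl(1-\Bigl(1-\frac1{4s}\Bigr)^{s}\Bigr)^{q}\ \ge\ \frac14\cdot 5^{-q}.
\]

Assume that all of this happens. Scaling $w$ only scales $B$, so we may assume that $|\pi z|\le w(\pi z)\le2|\pi z|$ for all $z$. Each $z\in R'$ satisfies
\[
\rho(z,e)\ \ge\ r_{i+1}-r_i=\frac{\delta}{(i+1)(i+2)}\ \ge\ \frac{\delta}{(\ell+2)^2}.
\]
By \eqref{eq:sine}, the vector $z/w(\pi z)$ is defined and its length is between $1/2$ and $\sqrt2(\ell+2)^2/\delta$. Thus $B$ lies in the ball of radius $\sqrt2(\ell+2)^2/\delta$.

On the other hand, $B$ contains the vectors $\pm b_k/2$, where $b_k$ is the unit vector of a member of $R'\cap S_k$. By (b), the matrix with columns $b_1,\dots,b_q$ has least singular value at least $\delta q^{-(q-1)/2}$. So $B$ contains the ball of radius $\delta q^{-q/2}/2$. It follows that, for a suitable $C_2$, the norm with unit ball $D$ is $C_2(\ell+2)^2$-close to the target. The list in the last step then contains a norm which is $2$-close to the target.

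Multiplying the probabilities of the steps, we find that the left side of \eqref{eq:hit} is at least
\[
c_2\cdot\frac{s}{(\ell+2)^{4q^2+2}}\cdot m^{-(q-1)} .
\]
Since $s\ge2^{\ell-1}$, the middle factor is bounded below by a positive constant depending only on $q$. This proves \eqref{eq:hit}.
\end{proof}

The order $m^{q-1}$ is best possible for small $\kappa$. To see this, take the vectors $e_1,\dots,e_q$ and $e_1+5^te_j$ for $2\le j\le q$ and $1\le t\le L$. They are $\kappa$-connected, with $\kappa$ depending only on $q$, in each of the $L^{q-1}$ norms having an orthonormal basis $e_1,5^{t_2}e_2,\dots,5^{t_q}e_q$ with $1\le t_j\le L$. No two of these norms are $4$-close.

\section{Constructing center nets}\label{sec:nets}

In this section we prove Theorems~\ref{thm:subsets} and~\ref{thm:upper}. We put $q=d+1$ and identify $x\in\R^d$ with the vector $(x,1)\in\R^q$.

\subsection{Nearly isotropic norms}

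Let $A$ be a finite set of nonzero vectors in $\R^q$ and let $\eta\ge0$. We call a norm \emph{$\eta$-isotropic} for $A$ if
\[
\frac1{|A|}\sum_{z\in A}h(\hat z)^2\ \ge\ \frac1q-\eta
\]
for every linear functional $h$ of dual norm $1$.

\begin{theorem}[Forster \cite{Forster}; see also \cite{Barthe}]\label{thm:forster}
If $|A|\ge q$ and every $q$ vectors of $A$ are linearly independent, then $A$ has a $0$-isotropic norm.
\end{theorem}

In Forster's norm, $\con(A)$ may be arbitrarily small. The next lemma repairs this at the cost of a small loss of isotropy.

\begin{lemma}\label{lem:connect}
For all $q\ge2$ and $\eta>0$ there is $\kappa>0$ with the following property. If $|A|>q$ and every $q$ vectors of $A$ are linearly independent, then $A$ has an $\eta$-isotropic norm in which it is $\kappa$-connected.
\end{lemma}

\begin{proof}
Start with the norm $|\cdot|$ from Theorem~\ref{thm:forster}. Every proper subspace is at distance at least $q^{-1/2}$ from some $\hat z$ with $z\in A$. So we can greedily choose a basis $b_1,\dots,b_q$ of such unit vectors with $|\det(b_1,\dots,b_q)|\ge q^{-q/2}$. We use coordinates in this basis, and write $\|z\|_\infty$ for the largest absolute value of a coordinate of $z$. The ratio $\|z\|_\infty/|z|$ lies between two positive constants depending only on $q$.

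Let $0<\theta<1$. For a positive diagonal matrix $T$, define a graph $G(T)$ on $\{1,\dots,q\}$ as follows. We join $i$ and $j$ if, for some $z\in A$, coordinates $i$ and $j$ of $Tz$ both have absolute value at least $\theta\|Tz\|_\infty$. We begin with the identity matrix and modify $T$ until $G(T)$ is connected.

Fix $z_0\in A$ which is not a multiple of a basis vector. All its coordinates are nonzero. Suppose that $G(T)$ is not connected, and let $I$ be the component which contains the position of a largest coordinate of $Tz_0$ in absolute value. Call $z\in A$ \emph{inner} if $\|Tz\|_\infty$ is attained in $I$, and \emph{outer} otherwise. For an inner vector, the coordinates of $Tz/\|Tz\|_\infty$ outside $I$ have absolute value less than $\theta$. For an outer vector, the same is true of the coordinates in $I$.

Multiply the diagonal entries of $T$ outside $I$ by a common factor which increases from $1$. Stop when, for some inner vector, a coordinate of $Tz/\|Tz\|_\infty$ outside $I$ first reaches absolute value $\theta$. This happens because $z_0$ is inner. Consider the effect on the vectors $Tz/\|Tz\|_\infty$. For an inner vector, the coordinates in $I$ are unchanged, and the others grow to absolute value at most $\theta$. For an outer vector, the coordinates outside $I$ are unchanged, and the others shrink. Thus no coordinate changes by more than $\theta$, all edges of the graph survive, and a new edge leaves $I$.

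After at most $q-1$ such steps $G(T)$ is connected. At this point $Tz/\|Tz\|_\infty$ and $z/\|z\|_\infty$ differ by at most $q\theta$ in each coordinate. Choose $\theta$, depending only on $q$ and $\eta$, so small that this implies $\bigl|Tz/|Tz|-\hat z\bigr|\le\eta/2$. Then the norm $z\mapsto|Tz|$ is $\eta$-isotropic for $A$.

It remains to bound $\con(TA)$ from below in the norm $|\cdot|$. The unit vectors of $TA$ include $b_1,\dots,b_q$, and also vectors $u_1,\dots,u_{q-1}$ which give rise to the edges of a spanning tree of $G(T)$. Suppose that all of these lie in $U\cup W$, where $U,W\ne0$ and $\dim U+\dim W=q$. Then $U$ and $W$ are spanned by complementary parts of the basis. Some edge of the tree joins the two parts, and its vector lies in neither $U$ nor $W$, a contradiction. So $\con(b_1,\dots,b_q,u_1,\dots,u_{q-1})>0$. The sequences of unit vectors in Euclidean $q$-space which satisfy the above determinant bound and give a spanning tree with threshold $\theta$ form a compact set. Hence this value is at least some $\kappa(q,\theta)>0$.
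\end{proof}

\begin{lemma}\label{lem:mean}
Let $A\subset\R^d$ be finite, let $0<\eta<1/(2q)$, and let $|\cdot|$ be an $\eta$-isotropic norm for $A$. Let $y$ be the average of the vectors $\hat z$, $z\in A$. Then every $y'\in\R^q$ with $|y'-y|\le\eta$ is a positive multiple of $(x,1)$ for a $\bigl(\frac1{2q}-\eta\bigr)$-centerpoint $x$ of $A$.
\end{lemma}

\begin{proof}
Let $h$ be a functional of dual norm $1$ with $h(y')\ge0$, and put $\xi=h(\hat z)$ for a uniformly random $z\in A$. Then $|\xi|\le1$ and $\E\xi=h(y)\ge-\eta$. Therefore
\[
\frac1q-\eta\ \le\ \E\xi^2\ \le\ \E|\xi|\ =\ 2\E\max(\xi,0)-\E\xi\ \le\ 2\PP(\xi>0)+\eta .
\]
So $h$ is positive on a fraction at least $\frac1{2q}-\eta$ of $A$. Minus the last coordinate is a functional which is positive on no point of $A$. Hence the last coordinate of $y'$ is positive, and $y'$ is a positive multiple of some $(x,1)$. Every closed halfspace containing $x$ has the form $\{h\ge0\}$ with $h$ as above.
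\end{proof}

\subsection{Proof of Theorem~\ref{thm:subsets}}\label{sec:subsets}

\begin{proof}
First assume that $R$ is a set of points in general position. Put $\eta=\frac1{2q}-\alpha$, take $\kappa$ from Lemma~\ref{lem:connect}, and apply Theorem~\ref{thm:cover} to $R\subset\R^q$. We obtain a list of $O(m^d)$ norms. For each of them, choose at most $(1+4/\eta)^q$ vectors which are $\eta$-dense, in that norm, in its ball of radius $2$. Let $X$ consist of the points of $R$, together with all $x\in\conv R$ such that a chosen vector is a positive multiple of $(x,1)$. Then $|X|=O(m^d)$.

Let $A\subseteq R$ be nonempty. If $|A|\le q$, then every point of $A$ is a $(1/q)$-centerpoint of $A$. Otherwise take the norm $|\cdot|$ given by Lemma~\ref{lem:connect}. Since $A$ is $\kappa$-connected in it, so is $R$. After scaling $|\cdot|$, there is thus a norm $|\cdot|'$ in the list with $|z|\le|z|'\le2|z|$ for all $z$. The average $y$ from Lemma~\ref{lem:mean} satisfies $|y|'\le2$. So one of the chosen vectors $y'$ satisfies $|y'-y|\le|y'-y|'\le\eta$. By Lemma~\ref{lem:mean} it defines an $\alpha$-centerpoint of $A$. This point lies in $\conv A$, and hence in $X$.

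A general multiset $R$ is a limit of labeled sets $R_1,R_2,\dots$ in general position. The corresponding sets $X_1,X_2,\dots$ are uniformly bounded. Passing to a subsequence, we may assume that they have the same size and converge point by point. It remains to note that a limit $x$ of $\alpha$-centerpoints $x_i$ of sets $A_i\to A$ is an $\alpha$-centerpoint of $A$. Indeed, given a closed halfspace $H\ni x$, translate it slightly outward to a halfspace $H'$ which contains the same points of $A$ and has none on its boundary. For large $i$ we have $x_i\in H'$ and $|H'\cap A_i|=|H\cap A|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

We use two standard facts about set systems of bounded VC-dimension. A multiset $A'$ is a \emph{$\gamma$-approximation} of $A$ if, for every closed halfspace, the fractions of $A$ and of $A'$ which it contains differ by at most $\gamma$. In this case a $\beta$-centerpoint of either one is a $(\beta-\gamma)$-centerpoint of the other.

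The first fact, due to Vapnik and Chervonenkis \cite{VC}, is that there is $s=s(d,\gamma)\ge8$ such that $s$ independent uniform points of any finite $A\subset\R^d$ form a $\gamma$-approximation of $A$ with probability at least $3/4$. The second is the theorem of Haussler and Welzl \cite{HW}: if $\mu$ is a finitely supported probability measure and $0<\tau\le1/2$, then in a family of bounded VC-dimension all sets of measure at least $\tau$ can be pierced by $O(\tau^{-1}\log(1/\tau))$ points.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose $\gamma>0$ with $\alpha+3\gamma<1/(2d+2)$, and let $s=s(d,\gamma)$. For each $A\subseteq P$ with $|A|\ge\eps|P|$, fix a $\gamma$-approximation $A'$ of size $s$, and let $D_A$ be the set of $(\alpha+\gamma)$-centerpoints of $A'$. Every point of $D_A$ is an $\alpha$-centerpoint of $A$, so it suffices to pierce the sets $D_A$.

The set $D_A$ is the intersection of the convex hulls of all submultisets of $A'$ with more than $(1-\alpha-\gamma)s$ points. It is therefore an intersection of $O(1)$ closed halfspaces, and the family of all $D_A$ has bounded VC-dimension.

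Let $R$ consist of $m=\lceil2s/\eps\rceil$ independent uniform points of $P$. Let $X(R)$ be a set given by Theorem~\ref{thm:subsets} with $\alpha+3\gamma$ in place of $\alpha$. Let $\mu$ be the distribution of a uniform point of the random set $X(R)$.

Fix $A$. By Chebyshev's inequality, at least $s$ points of $R$ lie in $A$ with probability at least $1-2/s\ge3/4$. Given this, the first $s$ of them are independent and uniform in $A$. So with probability at least $1/2$, some submultiset of $R$ is a $\gamma$-approximation of $A$. Then $X(R)$ contains an $(\alpha+2\gamma)$-centerpoint of $A$, and this point belongs to $D_A$. Hence
\[
\mu(D_A)=\Omega(m^{-d})=\Omega(\eps^d)
\]
for every $A$. The theorem of Haussler and Welzl now gives $O(\eps^{-d}\log(1/\eps))$ points which pierce all sets $D_A$.
\end{proof}

\section{Necessity of a linear exponent}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. We construct a $d$-parameter family of convex sets, each spanned by points which depend on only one parameter apiece. This makes the sets heavy. We then show that an approximate centerpoint of one of the sets reveals $k$ of its parameters.

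\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $q=d+1$, $\lambda=5q$ and $L=\lfloor1/\eps\rfloor$. Identify $\R^d$ with the hyperplane $x_1+\dots+x_q=1$ in $\R^q$. Let $P$ consist of the points
\[
p_{ij}(t)=\frac{e_i+\lambda^te_j}{1+\lambda^t},\qquad 1\le i<j\le q,\quad t\text{ odd},\quad |t|\le2L-1 .
\]
Thus there are $2L$ points on each edge of the simplex $\conv\{e_1,\dots,e_q\}$. For $w\in\{1,\dots,L\}^q$ let
\[
A_w=\bigl\{p_{ij}\bigl(2(w_j-w_i)\pm1\bigr):1\le i<j\le q\bigr\}.
\]
This set consists of two consecutive points of $P$ on each edge. Since edges are faces of the simplex, $P\cap\conv A_w=A_w$. Also $|A_w|=d(d+1)=|P|/L\ge\eps|P|$. So a center net must contain an $\alpha$-centerpoint of each of the sets $A_w$.

Let $x$ be an $\alpha$-centerpoint of $A_w$. Then $x\in\conv A_w$, so its coordinates are nonnegative. Apply the linear map which multiplies coordinate $j$ by $\lambda^{-2w_j}$ for each $j$, and let $y$ be the image of $x$. The points of $A_w$ are mapped to positive multiples of the vectors $\lambda e_a+e_b$, one for each ordered pair $a\ne b$. Let $y_i$ be a largest coordinate of $y$, and put
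\[
J=\Bigl\{j\ne i:\ y_j\ge\frac{y_i}{4q\lambda}\Bigr\},\qquad
h(u)=u_i-\frac1{2q}\sum_{j\in J}u_j-2\lambda\sum_{j\notin J\cup\{i\}}u_j .
\]
At $u=y$ each of the $d$ subtracted terms is at most $y_i/(2q)$, so $h(y)>0$. On the other hand, since $\lambda>2q$, we have $h(\lambda e_a+e_b)\ge0$ only if $a=i$ and $b\in J$. So some closed halfspace contains $x$ and at most $|J|$ points of $A_w$. It follows that $|J|\ge\alpha d(d+1)$, that is, $|J|\ge k$.

For $j\in J$ we have
\[
\frac1{4q\lambda}\ \le\ \frac{x_j}{x_i}\,\lambda^{-2(w_j-w_i)}\ \le\ 1 .
\]
As $4q\lambda<\lambda^2$, the integer $w_j-w_i$ is determined by $x$, $i$ and $j$. There are $q\binom dk$ ways to choose $i$ and $k$ elements of $J$. Hence a fixed point $x$ is an $\alpha$-centerpoint of $A_w$ for at most $q\binom dkL^{q-k}$ of the $L^q$ vectors $w$. Every $(\eps,\alpha)$-center net of $P$ therefore has at least
\[
\frac{L^k}{q\binom dk}=\Omega(\eps^{-k})
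\]
points.
\end{proof}

The set $P$ is not in general position, but this is not essential. The equalities $P\cap\conv A_w=A_w$ survive a small perturbation. By the limit argument at the end of Section~\ref{sec:subsets}, the same lower bound then holds for every sufficiently small perturbation of $P$.

\section{Conclusion and open questions}

We end with two questions which our results leave open.
\begin{itemize}
\item \textbf{The exact exponent.} For $\alpha=1/(2d+3)$, where between $\lceil d/2\rceil$ and $d$ does the exponent of $f_d(\eps,\alpha)$ lie? Since Theorem~\ref{thm:cover} is tight, a better upper bound along our lines would need points which serve many different norms at once. Every center net is a weak $\eps$-net, so such a bound would apply to weak $\eps$-nets as well.
\item \textbf{Deeper centerpoints.} Is the exponent still $O(d)$ when $1/(2d+2)\le\alpha<1/(d+1)$? It cannot remain equal to $d$ in this whole range. In the plane, for $1/4<\alpha\le1/3$, the only $\alpha$-centerpoint of four points in convex position is the crossing point of their diagonals. Taking $\lfloor4/\eps\rfloor$ points in convex position, with no three diagonals through a common interior point, gives $f_2(\eps,\alpha)=\Omega(\eps^{-4})$.
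\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABFK} N.~Alon, I.~B\'ar\'any, Z.~F\"uredi, and D.~J. Kleitman. Point selections and weak $\eps$-nets for convex hulls. \emph{Combin. Probab. Comput.}, 1:189--200, 1992.

\bibitem{Barthe} F.~Barthe. On a reverse form of the Brascamp--Lieb inequality. \emph{Invent. Math.}, 134:335--361, 1998.

\bibitem{CK} P.~B. Callahan and S.~R. Kosaraju. A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields. \emph{J. ACM}, 42:67--90, 1995.

\bibitem{CQW} Y.~Cao, H.~Qi, and H.~Wang. The sharp exponent in the second selection lemma. arXiv:2612.38618.

\bibitem{CEGGSW} B.~Chazelle, H.~Edelsbrunner, M.~Grigni, L.~Guibas, M.~Sharir, and E.~Welzl. Improved bounds on weak $\eps$-nets for convex sets. \emph{Discrete Comput. Geom.}, 13:1--15, 1995.

\bibitem{CS} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.}, 4:387--421, 1989.

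\bibitem{Forster} J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{J. Comput. System Sci.}, 65:612--625, 2002.

\bibitem{HJ} S.~Har-Peled and M.~Jones. Journey to the center of the point set. In \emph{Proc. 35th International Symposium on Computational Geometry}, 2019.

\bibitem{HW} D.~Haussler and E.~Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput. Geom.}, 2:127--151, 1987.

\bibitem{John} F.~John. Extremum problems with inequalities as subsidiary conditions. In \emph{Studies and Essays Presented to R.~Courant on his 60th Birthday}, pages 187--204. Interscience, 1948.

\bibitem{MW} J.~Matou\v{s}ek and U.~Wagner. New constructions of weak $\eps$-nets. \emph{Discrete Comput. Geom.}, 32:195--206, 2004.

\bibitem{Rado} R.~Rado. A theorem on general measure. \emph{J. London Math. Soc.}, 21:291--300, 1946.

\bibitem{RubinPlane} N.~Rubin. An improved bound for weak epsilon-nets in the plane. arXiv:1808.02686.

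\bibitem{RubinHigh} N.~Rubin. Stronger bounds for weak epsilon-nets in higher dimensions. arXiv:2104.12654.

\bibitem{Speyer} D.~E. Speyer. Tropical linear spaces. \emph{SIAM J. Discrete Math.}, 22:1527--1558, 2008.

\bibitem{Tutte} W.~T. Tutte. Connectivity in matroids. \emph{Canad. J. Math.}, 18:1301--1324, 1966.

\bibitem{VC} V.~N. Vapnik and A.~Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.}, 16:264--280, 1971.

\bibitem{Planar} Weak $\eps$-nets in the plane: an $O(\eps^{-3/2})$ upper bound and an $\Omega\bigl(\eps^{-1}\log^4\frac1\eps/(\log\log\frac1\eps)^3\bigr)$ lower bound. arXiv:2612.43878.

\end{thebibliography}

\end{document}
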